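\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\kh}{\hat k}

\begin{document}

\title{Ionic criticality without the spherical approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charge correlations in hard-core 1:1 lattice electrolytes with
\textit{discrete} ions are analyzed rigorously in all dimensions $d\geq2$.
The ionicity is small, but the short-range forces may be strong enough to
drive criticality. Summing over the ions generates only exponentially
decaying interactions. In a class of charge-symmetric models, exponential
screening and the Stillinger-Lovett rule hold in every state, critical or
not. In a class of nonsymmetric models, which includes exact Ising critical
points, the charge and density correlation lengths are \textit{equal} near
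criticality. The rule then survives \textit{at} criticality if and only if
the density correlations decay, on average, faster than $1/r^{d-2}$; when it
survives, exponential screening does not.
\end{abstract}

\maketitle

How well does an ionic fluid screen at its gas-liquid or liquid-liquid
critical point? Debye screening has been proved for dilute, weakly coupled
systems \cite{dilute} and for the planar Villain gas \cite{DL}, but to our
knowledge no proof reaches a state with divergent density fluctuations.
Expectations there rest on Ornstein-Zernike and random-phase arguments
\cite{stell,rpa} and, above all, on the ionic spherical models of Aqua and
Fisher \cite{AF1,AF2,AF3}. In those models weak Coulomb forces leave the
universality class unchanged, and charge-symmetric systems screen normally
at criticality. Asymmetry makes the charge correlation length diverge, and
it spoils the critical Stillinger-Lovett (SL) sum rule \cite{SL} when the
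exponent $\eta$ vanishes. Power-law forces that give $\eta>0$ restore the
rule, and it was suggested that this criterion applies more widely
\cite{AF2,stell}.

Spherical models, however, replace the occupation numbers by Gaussian
variables, and even their symmetric case is contested. Simulations of the
restricted primitive model indicate a failure of the SL rule at criticality
\cite{DKF}. Alastuey and Das \cite{AD} argue, from the Born-Green-Yvon
hierarchy and clustering assumptions, that three-body correlations force
algebraic charge correlations on a symmetric critical fluid. So, can discrete
ions screen exponentially at a critical point? And what does asymmetry do
when criticality is of Ising type?

To make these questions precise, let $qz_x$ be the charge at node $x$ of a
hypercubic lattice of unit spacing. The ionicity is
$\Gamma=S_dq^2/k_BT$, with $S_d$ the area of the unit sphere, so that ions of
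density $\rho$ have Debye length $\xi_D=(\Gamma\rho)^{-1/2}$. We write
$\la A;B\ra$ for a covariance, $G_{ZZ}(x)=\la z_0;z_x\ra$, and $S_{ZZ}(k)$
for its Fourier transform, which in general is a positive measure. The SL
rule asserts that $S_{ZZ}\approx k^2/\Gamma$ as $k\to0$. Since moments need
not exist at criticality, we take it to mean
\begin{equation}\label{SLdef}
s(R)\equiv\frac{\Gamma\int_{|k|<1/R}S_{ZZ}(k)\,d^dk}
{\int_{|k|<1/R}k^2\,d^dk}\to1\quad(R\to\infty).
\end{equation}
When $G_{ZZ}$ has an absolutely convergent second moment, $s(\infty)$ is the
ratio $(\xi_{Z,1}/\xi_D)^2$ of Ref.~\cite{AF1}.

We answer both questions for lattice gases that are not sphericalized. The
main tool, Eq.~\eqref{screen} below, is a screening theorem that is
\textit{uniform over all bounded, site-dependent chemical potentials}, with
no symmetry between $+$ and $-$. Short-range forces can be represented by
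such potentials, so the theorem applies whether or not they make the fluid
critical.

To specify the models, take a torus of side $L$ in $d\geq2$ dimensions, with
distances $|x|$ in the maximum norm. As in \cite{AF1}, each species has its
own sublattice of singly occupiable sites; here the sites of one cell share a
node for electrostatic purposes. Thus node $x$ has ionic sites $i=x\pm$ with
$n_i=0,1$, charge $z_x=n_{x+}-n_{x-}$ and ion number $N_x=n_{x+}+n_{x-}$.
There may also be a neutral species, $\sigma_x=0,1$. Configurations with
$\sum_xz_x=0$ have weight $e^{-\mathcal H}$, where
\begin{align}
\mathcal H={}&\tfrac12\Gamma\,z\cdot(-\Delta)^{-1}z-\mu\sum_in_i
-\tfrac12\sum_{i,j}K_{ij}n_in_j\nonumber\\
&-\sum_x\sigma_x(g_+n_{x+}+g_-n_{x-})+U(\sigma),\label{model}
\end{align}
and $\Delta$ is the lattice Laplacian. The couplings $K$ are translation
invariant and of finite range, with any sign and strength, while $U$ is an
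arbitrary translation-invariant function. A \textit{state} is a limit along
any sequence $L\to\infty$; we pass to subsequences so that all two-point
functions used below converge.

We call a model \textit{sign-blind} if $g_+=g_-$ and $K_{ij}=K(x-y)$ depends
only on the nodes of $i$ and $j$, with
\begin{equation}\label{blind}
K(0)\geq\sum\nolimits_{x\neq0}|K(x)|.
\end{equation}
These models are charge symmetric. With $K\geq0$, no neutral species and the
charges switched off, they are ordinary Ising ferromagnets.

The couplings $K$ can be removed by a decoration transformation
\cite{decor}. For $u\geq1$ and $\ell=0,\pm1,\pm2$ one has
\begin{equation}\label{aux}
u^{\ell^2}=1-p+p\cosh b\ell,
\end{equation}
with $p=2/(u^2+2u+3)$ and $\cosh b=1+(u-1)/p$. Up to linear terms,
$K_{ij}n_in_j$ is a nonnegative multiple of $(n_i\pm n_j)^2$. Hence the
non-Coulomb part of $e^{-\mathcal H}$ is a positive, translation-invariant
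mixture of factors $e^{h(\tau)\cdot n}$, where $\tau$ comprises $\sigma$ and
auxiliary three-state variables. Moreover $|h_i|\leq H$, where
$H\geq|\mu|$ does not depend on $U$ and is bounded for bounded $\mu$, $K$ and
$g_\pm$. In sign-blind models we use instead $\ell=N_x-1$ and
$\ell=(N_x-1)\pm(N_y-1)$, as \eqref{blind} permits. Then $h_{x+}=h_{x-}$ for
every $\tau$.

At fixed $h$ we introduce a real electric field $E_e$ on the bonds, subject
to $\dv E=z$, with weight
\begin{equation}\label{field}
\exp(h\cdot n-\tfrac12\Gamma\|E\|^2)
\end{equation}
\cite{MR}. Here $E=-\nabla V+E^\perp$, where $V=(-\Delta)^{-1}z$ and
$E^\perp$ is an independent divergence-free Gaussian field. Integrating out
$E^\perp$ restores the Coulomb weight. Let $\Xi(h)$ and $\la\cdot\ra_h$
denote the partition function and averages.

The screening theorem is as follows. \textit{For $d\geq2$ and $H<\infty$
there is $\Gamma_0>0$ such that, for each $0<\Gamma<\Gamma_0$, there are
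$C,m>0$ with}
\begin{equation}\label{screen}
|\la A;B\ra_h|\leq Ce^{-mr}
\end{equation}
\textit{for all large $L$ and all $h$ with $|h_i|\leq H$. Here $A$ and $B$
are products of at most two of the variables $n_i$, $E_e$, and $r$ is the
distance between their supports.}

The proof has five steps. We freeze the fractional part of $E$, prove
screening for the integer part at a rate polynomial in $\Gamma$, and then
restore the fractional part, whose self-interaction is exponentially small in
$1/\Gamma$. We take $\Gamma\leq\frac12$. Until the last step, constants
depend only on $d$ and $H$.

(i) Let $c_p$ be the unit circulation around plaquette $p$, and $c_\alpha$
the unit flow along a straight line winding around the torus in direction
$\alpha$. These integer fields span the divergence-free fields. Thus
\begin{equation}
\theta=\sum\nolimits_pt_pc_p+\sum\nolimits_\alpha t_\alpha c_\alpha,
\end{equation}
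with independent uniform $t$'s in $[0,1)$, is uniform on the divergence-free
fields modulo the integer ones. Integration over $E$ therefore amounts to
integration over the $t$'s and summation over $E_e\in\theta_e+\mathbb Z$.

For integer test charges $\zeta$, let $\Xi_\theta(\zeta)$ be the sum of
\eqref{field} over $n$ and such $E$ with $\dv E=z+\zeta$. Summation over
$E+\mathbb Zc_p$ produces the factor $\vartheta(E\cdot c_p/4)$, where
\begin{equation}
\vartheta(t)=\sum_je^{-2\Gamma(j+t)^2}\propto
\sum_j\epsilon^{j^2}e^{2\pi ijt},\quad\epsilon=e^{-\pi^2/2\Gamma}.
\end{equation}
Consequently
\begin{equation}\label{plaq}
\frac{\partial\ln\Xi_\theta(\zeta)}{\partial t_p}
=\la O_p\ra_{\theta,\zeta},\quad
O_p=\frac{\vartheta'}{\vartheta}(E\cdot c_p/4),
\end{equation}
where $O_p$ and its first derivatives are $O(\epsilon)$. In steps (ii)--(iv)
we fix $\theta$, and $\zeta=0$ unless it is shown.

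(ii) We next bound the probabilities of large fields and of saturated
regions. We use a maximum principle, a device applied to one-component plasmas
by Thoma \cite{thoma}. For each neighbor $y$ of $x$, let $F_y$ be the unit
flow from $x$ to $y$ of least norm within a cube centered at $x$. By
linearity $\sum_yF_y$ is the least-norm flow with its divergence. It is thus
the gradient flow carrying one unit out of $x$ along each bond, and
$\sum_yE\cdot F_y=z_x+\zeta_x$. The effective resistance $\|F_y\|^2$ tends to
$1/d$ as the cube grows, so we may fix a cube with
$\sum_y\|F_y\|^2\leq\frac94$.

The shift $E\to E-F_y$ moves a unit test charge from $x$ to $y$ and
multiplies the weight by $\exp\Gamma(E\cdot F_y-\frac12\|F_y\|^2)$. It also
changes $\theta$ by a bounded combination of plaquettes, which by
\eqref{plaq} changes $\ln\Xi_\theta$ by $O(\epsilon)\ll\Gamma$. For small
$\Gamma$, Jensen's inequality then gives
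\begin{equation}\label{sub}
\sum_y\ln\frac{\Xi_\theta(\zeta-\delta_x+\delta_y)}{\Xi_\theta(\zeta)}
\geq\Gamma\bigl(\la z_x\ra_{\theta,\zeta}+\zeta_x-\tfrac54\bigr).
\end{equation}
A test charge at $x$ can also be traded, at fixed $E$, for the addition of a
$+$ ion or the removal of a $-$ ion. Since $1-z_x=(1-n_{x+})+n_{x-}$, we get
\begin{equation}\label{trade}
\la z_x\ra_{\theta,\zeta}\geq
1-2e^H\,\Xi_\theta(\zeta-\delta_x)/\Xi_\theta(\zeta).
\end{equation}
If the occupations of some nodes are pinned, \eqref{sub} still holds at every
node and \eqref{trade} at every unpinned node.

Put $\kappa=4e^H$. Because $\Xi_\theta(\zeta)$ is bounded in $\zeta$, the
quantity $\kappa^{-\|\zeta\|_1}\Xi_\theta(\zeta)$ attains its maximum.
Suppose a maximizer has $\zeta_x\geq1$. Then the left side of \eqref{sub} is
nonpositive, while \eqref{trade} gives $\la z_x\ra\geq\frac12$ and makes the
right side positive. Charge conjugation likewise excludes $\zeta_x\leq-1$.
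Hence
\begin{equation}\label{maxp}
\Xi_\theta(\zeta)\leq\kappa^{\|\zeta\|_1}\,\Xi_\theta(0).
\end{equation}
Now let $J=\pm1$ on a set $X$ of bonds and $J=0$ elsewhere. Completing the
square yields
\[
\la e^{\Gamma J\cdot E}\ra_\theta
=e^{\Gamma|X|/2}\,\frac{\Xi_\theta(-\dv J)}{\Xi_\theta(0)}
\leq(2\kappa^2)^{|X|}.
\]
So each moment of $\Gamma E_e$ is bounded and, on summing over signs,
\begin{equation}\label{large}
P_\theta(|E_e|>w/\Gamma\ \text{on }X)\leq(4\kappa^2e^{-w})^{|X|}.
\end{equation}

To treat saturation, pin a set $X$ of nodes at $z=1$ and pin one further node
$v$ to be empty. Denote the resulting sums by $\tilde\Xi$. If
$\tilde\Xi(\delta_v)>0$, maximize
$\tilde\Xi(\delta_x)\exp(-\Gamma\delta_{xv}/4d)$ over $x$. At the maximizer,
the left side of \eqref{sub} with $\zeta=\delta_x$ is at most $-\Gamma/2$ if
$x=v$, and at most $\Gamma/8$ otherwise. The right side is
$\Gamma(\la z_x\ra-\frac14)$. This rules out $x=v$ and $x\in X$, and gives
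$\la z_x\ra\leq\frac38$. By \eqref{trade},
\[
\tilde\Xi(\delta_v)\leq e^{\Gamma/8}\,\tilde\Xi(\delta_x)
\leq\tfrac{16}{5}e^{\Gamma/8+H}\,\tilde\Xi(0)\leq\kappa\,\tilde\Xi(0).
\]
Given $z=1$ on $X$, the odds of $z_v=1$ against an empty node are therefore
at most $\kappa e^H$. By induction, with $c=1/(1+\kappa e^H)$,
\begin{equation}\label{sat}
P_\theta(z=1\ \text{on }X)\leq(1-c)^{|X|}.
\end{equation}
The same bound holds for $z=-1$.

(iii) We now express covariances through paths. Jacobi's triple product reads
\begin{align*}
&\sum\nolimits_ju^je^{-\Gamma(j+\theta_e)^2/2}\\
&\qquad\propto\prod_{\lambda>\theta_e}(1+ue^{-\Gamma\lambda})
\prod_{\lambda<\theta_e}(1+u^{-1}e^{\Gamma\lambda}),
\end{align*}
with $\lambda\in\theta_e+\frac12+\mathbb Z$. In its familiar Dirac-sea
interpretation, it says that the discrete Gaussian variable $E_e$ equals
\begin{equation}
\theta_e+\sum\nolimits_{\lambda>\theta_e}b_\lambda
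-\sum\nolimits_{\lambda<\theta_e}(1-b_\lambda),
\end{equation}
where the $b_\lambda=0,1$ are independent with odds $e^{-\Gamma\lambda}$.
Regard each level $\lambda$ as a \textit{link} along $e$, each $+$ site as a
link from a reservoir to its node, and each $-$ site as a link from its node
to the reservoir. Then $P_\theta$ describes independent two-state links,
conditioned on Gauss's law at every node.

Take two independent copies, unprimed and primed. Draw an \textit{arrow} on
each link where they differ, forward if the unprimed copy occupies it and
backward otherwise. Almost surely there are finitely many arrows, and equal
numbers enter and leave each node. Pair the incoming and outgoing arrows
uniformly at random, independently at each node. This chains the arrows into
\textit{strands}, which are closed loops or paths from the reservoir to
itself. (Similar switching constructions are used for random currents,
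monomer-dimer systems and the XY model \cite{switch}.)

Exchanging the two copies along a strand preserves Gauss's law, the product
of the link weights, and the number of pairings at each node. It is thus
measure preserving. Suppose no strand meets the supports of both $A$ and $B$.
Exchanging along all strands that meet the support of $A$ then reverses the
sign of $A-A'$ and leaves $B-B'$ unchanged. Since
$2\la A;B\ra=\la(A-A')(B-B')\ra$, H\"older's inequality gives
\begin{equation}\label{swap}
|\la A;B\ra_\theta|\leq2\|A\|_4\|B\|_4\,P(A\leftrightarrow B)^{1/2},
\end{equation}
where $A\leftrightarrow B$ means that some strand meets both supports.

(iv) Long strands are rare, because a strand has many chances to end in the
reservoir. Partition the torus into boxes with sides between $D$ and $2D$.
Call a bond \textit{regular} if it carries at most $\Gamma^{-2}$ arrows,
including one in each direction. Call a box \textit{good} if every bond
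touching it is regular and one of its nodes has an \textit{exit}, that is, an
arrow into the reservoir.

Given $E$ and $E'$, the links of different bonds and nodes are independent. A
node with $z\leq0\leq z'$ has an exit with conditional probability at least
$c'(H)>0$. Indeed, an exit is certain unless $z=z'=0$, and then it occurs
when one copy is empty and the other is full. Expanding the product and using
\eqref{sat} shows that, for $0\leq a\leq1$,
\[
\Bigl\la\prod\nolimits_{x\in X}(1-a+a\mathbf 1_{z_x=1})\Bigr\ra_\theta
\leq(1-ac)^{|X|}.
\]
Apply this to $z$, and then its analog for $-1$ to $z'$. It follows that a
set $X$ of nodes has no exit with probability at most $(1-c^2c')^{|X|}$.

Given $E_e$, the law of the $b_\lambda$ is unchanged if their odds are
replaced by $e^{-\Gamma(\lambda-E_e)}$. With these centered odds the
conditioning event has probability at least $\Gamma^{1/2}/C$. Before
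conditioning, the mean number of levels that differ from the step
$\mathbf 1_{\lambda<E_e}$ is $O(1/\Gamma)$. The conditional mean number of
arrows on $e$ is therefore at most
\begin{equation}\label{arrows}
|E_e-E_e'|+C\Gamma^{-3/2}.
\end{equation}
Suppose $|E_e|,|E'_e|\leq w/\Gamma$. At least $1/\Gamma$ levels have
$|\lambda|\leq1/\Gamma$, and their centered odds lie between $e^{\pm(w+1)}$
in both copies. So one direction of arrow is missing with conditional
probability at most $C\Gamma^{-1}e^{-c(w)/\Gamma}$. Together with
\eqref{arrows}, Markov's inequality and \eqref{large}, this shows that $j$
given bonds are all irregular with probability at most
$[8\kappa^2e^{-w}+o(1)]^j$, as $\Gamma\to0$ at fixed $w$.

A bond touches at most two boxes. By choosing $D$ large, then $w$ large, then
$\Gamma$ small, we thus make the probability that $j$ given boxes are all bad
at most $\beta^j$, with $\beta$ as small as we wish. At most $C_d^{\,j}$
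connected sets of $j$ boxes contain a given box. Fix $\beta$ so that
$2C_d\beta^{1/2}\leq e^{-1}$. Then, outside an event of probability $e^{-j}$,
at least half the boxes of every such set are good.

Now fix all the links and follow a strand forward from a given arrow,
revealing pairings only at the nodes it visits. When it first enters a good
box, no pairing in that box has been revealed. The box contains a
self-avoiding route of at most $2dD$ nodes to an exit, and regularity
supplies the arrows for it. The strand takes this route and ends with
conditional probability at least
\begin{equation}
(2d\,\Gamma^{-2}+2)^{-2dD}\geq\Gamma^{\omega},\qquad\omega=\omega(d,H).
\end{equation}
A strand that travels a distance $r$ visits more than
$j=\lfloor r/2D\rfloor$ boxes, and the first $j$ of them are connected.
Outside the exceptional event it must survive $j/2$ such trials. We sum over
starting arrows in the two supports, whose mean number is bounded by
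\eqref{arrows}, and use \eqref{swap}. After enlarging $\omega$, we obtain
\begin{equation}\label{quenched}
|\la A;B\ra_\theta|\leq\Gamma^{-\omega}\|A\|_4\|B\|_4\exp(-\Gamma^\omega r)
\end{equation}
for all $\theta$, whenever $A$ and $B$ each depend on at most four of the
variables $n_i$, $E_e$.

(v) It remains to average over $\theta$. At fixed $t_\alpha$, the $t_p$ have
density proportional to $\Xi_\theta(0)$. For smooth $A$,
\begin{equation}\label{deriv}
\partial\la A\ra_\theta/\partial t_p
=\la c_p\cdot\partial A/\partial E\ra_\theta
-\Gamma\la A;E\cdot c_p\ra_\theta.
\end{equation}
Take $A=O_{p'}$ and use \eqref{plaq} and \eqref{quenched}. With $\omega$
enlarged again,
\begin{equation}
\Bigl|\frac{\partial^2\ln\Xi_\theta(0)}{\partial t_p\,\partial t_{p'}}\Bigr|
\leq\mathsf C_{pp'}\equiv\epsilon\,\Gamma^{-\omega}e^{-\Gamma^\omega|p-p'|}.
\end{equation}
Thus $\mathsf C_{pp'}$ bounds the change, in total variation, of the
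conditional law of $t_p$ when $t_{p'}$ is altered. We use F\"ollmer's
covariance estimate \cite{follmer}: if such a symmetric matrix has row sums
below $1$, then
\[
|\la f;f'\ra|\leq\tfrac14\sum\nolimits_{p,p'}\operatorname{osc}_p(f)\,
[(1-\mathsf C)^{-1}]_{pp'}\operatorname{osc}_{p'}(f'),
\]
where $\operatorname{osc}_p$ is the largest oscillation in $t_p$. Since
$\epsilon$ is smaller than any power of $\Gamma$, we have
$\sum_{p'}\mathsf C_{pp'}e^{\Gamma^\omega|p-p'|/2}\leq\frac12$ for small
$\Gamma$. Hence
$[(1-\mathsf C)^{-1}]_{pp'}\leq2e^{-\Gamma^\omega|p-p'|/2}$.

From here on $\Gamma$ is fixed, and $C$ and $m$ may depend on it and change
from line to line. By \eqref{quenched} and \eqref{deriv},
$\operatorname{osc}_p\la A\ra_\theta$ decays exponentially with the distance
from $p$ to $A$. So the covariance of $\la A\ra_\theta$ and $\la B\ra_\theta$
decays exponentially in $r$. Adding the mean of $\la A;B\ra_\theta$ gives
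\eqref{screen} at fixed $t_\alpha$.

Finally, parallel winding lines differ by a sum of plaquettes. Once the $t_p$
are integrated out, we may therefore place $c_\alpha$ at distance at least
$L/5$ from the support of $A$. The analog of \eqref{deriv} bounds
$|\partial\la A\ra/\partial t_\alpha|$ by $CLe^{-mL/5}$, and likewise for
$B$. Since $r\leq L/2$, averaging over the $t_\alpha$ preserves
\eqref{screen}, with new constants. This completes the proof.

We now return to the models \eqref{model}, assuming $\Gamma<\Gamma_0(d,H)$
throughout. The first consequence concerns the range of the effective forces.
Let $h^0_i\equiv\mu$ and $h^s=h^0+s(h-h^0)$. Then
\begin{equation}\label{eff}
\ln\frac{\Xi(h)}{\Xi(h^0)}=\sum_xu_x,\quad
u_x=\sum_{i=x\pm}(h_i-\mu)\int_0^1\!\la n_i\ra_{h^s}ds,
\end{equation}
and \eqref{screen} gives $|\partial u_x/\partial h_j|\leq Ce^{-m|x-j|}$.
\textit{Summing over the ions thus adds only an exponentially decaying
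interaction to the variables $\tau$.} In particular, for $K=0$ the law of
$\sigma$ is exactly that of an ion-free lattice gas with energy
$U-\sum_xu_x$. This shift is a bijection on exponentially decaying many-body
interactions. Within that class, the ions neither create nor remove any type
of critical behavior.

For the charge correlations we need a local version of the mean potential.
Let $i^*$ be the node of site $i$ shifted by $\lfloor L/2\rfloor$ along every
axis, and define
\begin{align}
Y_i(x;h)&=\la V_x-V_{i^*};n_i\ra_h,\nonumber\\
\psi_x(h)&=\sum\nolimits_i(h_i-\mu)\int_0^1Y_i(x;h^s)\,ds.\label{psi}
\end{align}
Since $-\Delta Y_i=\la z;n_i\ra_h$ and $\la z\ra_{h^0}=0$, we have
$-\Delta\psi=\la z\ra_h$.

Now $Y_i(x)$ is a sum of covariances $\pm\la E_e;n_i\ra_h$ along any path
from $x$ to $i^*$. Choose the path that first moves the largest coordinate of
$x-i$ straight outward and then adjusts the others. The derivative
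$\partial Y_i/\partial h_j$ is the same sum of third cumulants. These decay
exponentially in the diameter by \eqref{screen}, because one of any three
points lies at least half the diameter from the other two. Hence
\begin{equation}\label{Ybound}
|Y_i(x)|\leq Ce^{-m|x-i|},\quad
\Bigl|\frac{\partial Y_i(x)}{\partial h_j}\Bigr|\leq Ce^{-m|x-i|-m|i-j|}.
\end{equation}
So $\psi_x$ is bounded and depends exponentially weakly on distant $h_j$. Let
$G_\psi$ and $S_\psi\geq0$ be its covariance and spectrum as $\tau$
fluctuates.

Conditioning on $\tau$ gives $G_{ZZ}=G_0+\Delta^2G_\psi$, where $G_0(x)$ is
the mean of $\la z_0;z_x\ra_h$ and decays exponentially. Put
$\kh_\alpha^2=2-2\cos k_\alpha$ and $\kh^2=\sum_\alpha\kh_\alpha^2$, and
write the transform of $G_0$ as $\kh^2/\Gamma-\kh^4W(k)$. Because
$E=-\nabla V+E^\perp$, the mean conditional covariance of the $\alpha$
component of $E$ has, for $k\neq0$, the transform
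\[
\frac1\Gamma\Bigl(1-\frac{\kh_\alpha^2}{\kh^2}\Bigr)
+\frac{\kh_\alpha^2}{\kh^4}\Bigl(\frac{\kh^2}{\Gamma}-\kh^4W\Bigr)
=\frac1\Gamma-\kh_\alpha^2W(k).
\]
(For the link between field fluctuations and sum rules see \cite{LM}.) By
\eqref{screen} this is analytic in a complex strip. Taking $\alpha=1,2$ shows
that $W$ is analytic away from $k_1=k_2=0$, and a singular set of complex
codimension two is removable. We reach the central decomposition: \textit{in
every state,}
\begin{equation}\label{decomp}
S_{ZZ}(k)=\kh^2/\Gamma-\kh^4W(k)+\kh^4S_\psi(k),
\end{equation}
\textit{where $W$ is analytic, with bounds depending only on $d$, $H$ and
$\Gamma$.} This is the counterpart, for discrete ions, of the two-eigenvalue
formula of \cite{AF1}.

Since $S_\psi\geq0$, we always have $\liminf s(R)\geq1$, so the SL rule can
fail only by excess. Let $M(R)$ be the mass of $S_\psi$ in $0<|k|<1/R$. Then
\begin{equation}\label{crit}
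\text{the SL rule holds}\iff M(R)=o(R^{2-d}).
\end{equation}
Sufficiency is immediate from \eqref{decomp}. For $d>2$, necessity follows by
summing over dyadic shells. For $d=2$ the condition always holds, because
$S_\psi$ is a finite measure. \textit{In two dimensions the rule is thus
valid in every state, whatever the asymmetry.}

In \textit{sign-blind models} $h_{x+}=h_{x-}$, so charge conjugation gives
$\la z\ra_h=0$ and $G_{ZZ}=G_0$. Therefore
\begin{equation}\label{symm}
|G_{ZZ}(x)|\leq Ce^{-m|x|},\quad S_{ZZ}(k)=k^2/\Gamma+O(k^4)
\end{equation}
\textit{in every state and every dimension $d\geq2$, including at any
critical point}. No assumption on the density correlations is needed. The
algebraic tails proposed in \cite{AD} for a continuum plasma are absent from
these models.

To exhibit the effect of \textit{asymmetry}, take $K=0$ and let the neutral
species drive the transition, so that $h_{x\pm}=\mu+g_\pm\sigma_x$. Put
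$g=\max|g_\pm|\leq1$ and $\delta=\frac12(g_+-g_-)\neq0$, and define
\[
G(x)=\la\sigma_0;\sigma_x\ra,\qquad\chi_R=\sum\nolimits_{|x|\leq R}G(x).
\]
Let $\xi_N$ and $\xi_Z$ be the true correlation lengths of $G$ and $G_{ZZ}$
along an axis. That is, $1/\xi=\liminf(-\ln|\bar G(x_1)|/|x_1|)$, where the
bar denotes summation over the other coordinates.

We suppose that the law of $\sigma$ is \textit{attractive}, meaning that
increasing functions are nonnegatively correlated. By \eqref{screen}, the
mixed second differences of $\ln\Xi$ in $\sigma_x$ and $\sigma_y$ are at most
$Cg^2e^{-m|x-y|}$ in size. So the FKG theorem \cite{FKG} guarantees
attractiveness for any pair attraction exceeding this bound, such as a van der
Waals attraction when $g$ is small. Another example is given below.

\textit{If $\sigma$ is attractive and $g^2/|\delta|$ is small enough, given
$d$, $\mu$ and $\Gamma$, the following statements hold.}

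(a) \textit{When $\chi_\infty<\infty$, one has
$S_{ZZ}=\kh^2/\Gamma+S_4\kh^4+o(k^4)$ with}
\begin{equation}\label{fourth}
S_4=(\delta/\Gamma)^2[1+O(g^2/|\delta|)]\,\chi_\infty+O(1).
\end{equation}

(b) \textit{When $\chi_\infty$ and $\xi_N$ are finite and $\xi_N$ exceeds a
fixed constant, $\xi_Z=\xi_N$.}

(c) \textit{When $G(x)\to0$, the SL rule holds if and only if}
\begin{equation}\label{eta}
\chi_R=o(R^2).
\end{equation}
\textit{If $\chi_R$ is of order $R^{2-\eta}$, this means $\eta>0$.}

(d) \textit{When $G(x)\to0$, $\chi_\infty=\infty$ and the SL rule holds,
$\sum_x|x|^4|G_{ZZ}(x)|=\infty$.}

To prove these we compare $G_\psi$ with $G$. At $h^0$, conjugation and
translation symmetry give $Y_{y\pm}(x)=\pm\frac12Y(x-y)$, where
$-\Delta Y(x)=\la z_0;z_x\ra_{h^0}$. Applying \eqref{symm} to this uniform
system yields $\sum_xY(x)=1/\Gamma$ in the limit $L\to\infty$. By \eqref{psi}
and \eqref{Ybound},
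\begin{equation}
\psi_x=\delta\,(Y*\sigma)_x+\phi_x,
\end{equation}
where flipping $\sigma_y$ changes $\phi_x$ by at most $Cg^2e^{-m|x-y|}$.

Suppose that flipping $\sigma_y$ changes two functions $F$ and $F'$ by at
most $a_y$ and $a'_y$. Then $\sum_ya_y\sigma_y\pm F$ and
$\sum_ya'_y\sigma_y\pm F'$ are increasing, and attractiveness gives
Newman's inequality \cite{newman},
$|\la F;F'\ra|\leq\sum a_ya'_{y'}G(y-y')$. With $\tilde Y(x)=Y(-x)$, it
follows that
\begin{equation}\label{point}
|G_\psi-\delta^2\,Y*\tilde Y*G|\leq C|\delta|g^2\;e^{-m|\cdot|}*G.
\end{equation}
Let $f>0$ satisfy $|\ln f(x)-\ln f(y)|\leq b|x-y|$ with $b\leq m/2$, and let
$\sum fG<\infty$. Because $G\geq0$, Eq.~\eqref{point} gives
$\sum f|G_\psi|\leq C\sum fG$ and
\begin{equation}\label{compare}
\sum fG_\psi=(\delta/\Gamma)^2[1+O(b+g^2/|\delta|)]\sum fG.
\end{equation}
We take $g^2/|\delta|$ and $b_0$ so small that the bracket lies in
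$[\frac12,\frac32]$ for $b\leq b_0$. The choice $f=1$, with \eqref{decomp},
proves (a).

For (b), use $f=\min(e^{b|x_1|},\Lambda)$ and let $\Lambda\to\infty$. For
each $b\leq b_0$, the sums $\sum e^{b|x_1|}|\bar G_\psi|$ and
$\sum e^{b|x_1|}\bar G$ then converge or diverge together. So $\bar G_\psi$
has decay length $\xi_N$ once $\xi_N>1/b_0$. Its fourth difference has the
same decay length, since $\bar G_\psi$ is recovered from it by summing tails
four times. That difference is $\bar G_{ZZ}-\bar G_0$, and $\bar G_0$ decays
faster.

For (c), use $f_R=\prod_\alpha\operatorname{sech}(x_\alpha/R)$. By Poisson
summation its transform is positive, at least $R^d/C$ for $|k|<1/R$, and at
most $CR^de^{-R|k|}$ in the Brillouin zone. By \eqref{point}, $G_\psi\to0$,
so $S_\psi$ has no atom at $k=0$. Thus $M(R)=o(R^{2-d})$ is equivalent to
$\sum f_RG_\psi=o(R^2)$. By \eqref{compare} and $G\geq0$, this is equivalent
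to \eqref{eta}, and \eqref{crit} completes the argument.

For (d), suppose that the sum converged. Then $\kh^4S_\psi$ would be an even,
nonnegative function with four continuous derivatives. By \eqref{SLdef} it
vanishes at $k=0$, and its nonnegative quadratic Taylor term has zero angular
mean. That term therefore vanishes, and the function is $O(k^4)$. So $S_\psi$
is bounded, and $\sum f_RG_\psi$ is bounded in $R$. Then \eqref{compare}
gives $\chi_\infty<\infty$, a contradiction.

These statements apply to an exactly Ising critical point. At fixed $\Gamma$,
$\mu$ and $g_\pm$, choose
\begin{equation}\label{ising}
U=-J\sum_{\la xy\ra}(2\sigma_x-1)(2\sigma_y-1)+\sum_xu_x(\sigma),
\end{equation}
with $u_x$ from \eqref{eff}. All non-Coulomb forces then decay exponentially,
and $\sigma$ is precisely the nearest-neighbor Ising model, which is
attractive for $J\geq0$. For $J<J_c$ both $\xi_N$ and $\chi_\infty$ are
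finite, and they diverge as $J\to J_c$. At $J_c$ one has $G\to0$ and
$\chi_\infty=\infty$ \cite{isingfacts}. The choice $g_+=g_-$ shows that
\eqref{symm} does cover genuine critical points.

Under the hypotheses of (a)--(d) the outcome depends on dimension. For $d=2$,
the known exponents \cite{WMTB} give $\xi_Z\sim t^{-1}$ and
$S_4\sim t^{-7/4}$, where $t=1-J/J_c$. At $J_c$ the SL rule holds but
screening is not exponential. For $d\geq5$, Duminil-Copin and Panis
\cite{DCP} proved that $G(x)\geq c|x|^{2-d}$ at $J_c$, so the rule
\textit{fails}. For $d=3$, the planar conclusions at $J_c$ follow as soon as
$G(x)=o(1/|x|)$, as the accepted value $\eta\simeq0.036$ \cite{boot} implies.
Strict improvements on the bound $G=O(1/|x|)$ have been announced in recent
preprints listed in \cite{LMX}; we have not checked them, and state this case
conditionally.

\begin{table}
\caption{\label{tab}Charge correlations at and near the Ising critical point
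of model \eqref{ising}. The middle case includes $d=2$, and $d=3$ given
$\eta>0$.}
\begin{ruledtabular}
\begin{tabular}{llll}
 & sign-blind & \multicolumn{2}{c}{nonsymmetric}\\
 & & $\chi_R=o(R^2)$ & $d\geq5$\\ \hline
$\xi_Z$ as $J\uparrow J_c$ & bounded & $=\xi_N$ & $=\xi_N$\\
$S_4$ as $J\uparrow J_c$ & bounded & $\asymp\chi_\infty$ &
$\asymp\chi_\infty$\\
SL rule at $J_c$ & holds & holds & fails\\
$G_{ZZ}$ at $J_c$ & exponential & not exponential & not determined
\end{tabular}
\end{ruledtabular}
\end{table}

In summary, the screening theorem \eqref{screen} and the decomposition
\eqref{decomp} carry the analysis of Ref.~\cite{AF1} from Gaussian variables
to discrete hard-core ions and to Ising criticality: see Table~\ref{tab}.
They prove exponential screening at criticality for sign-blind models, and
they prove the $\eta>0$ criterion anticipated in \cite{AF2,stell} for a class
of nonsymmetric ones. In that class, two critical features of the
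short-range nonsymmetric spherical model, SL violation and exponential decay
of $G_{ZZ}$, are both reversed when $\eta>0$.

Three limitations remain. The ionicity must be small, so the Coulomb-driven
transition of the restricted primitive model \cite{DKF} is not covered. The
rate $m$ is not shown to be close to $1/\xi_D$. Finally, Ising exponents are
established for the tuned interaction \eqref{ising}; for a prescribed pair
potential, Eq.~\eqref{eff} reduces that question to universality among
short-range systems, which we do not prove.

\begin{thebibliography}{99}
\bibitem{dilute} D. C. Brydges, Commun. Math. Phys. \textbf{58}, 313 (1978);
D. C. Brydges and P. Federbush, \textit{ibid.} \textbf{73}, 197 (1980);
J. Z. Imbrie, \textit{ibid.} \textbf{87}, 515 (1983); W.-S. Yang, J. Stat.
Phys. \textbf{49}, 1 (1987).
\bibitem{DL} L. D'Alimonte and P. Lammers, arXiv:2603.28734.
\bibitem{stell} G. Stell, J. Stat. Phys. \textbf{78}, 197 (1995).
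\bibitem{rpa} O. Patsahan, I. Mryglod, and J.-M. Caillol,
arXiv:cond-mat/0505402.
\bibitem{AF1} J.-N. Aqua and M. E. Fisher, Phys. Rev. Lett. \textbf{92},
135702 (2004); arXiv:cond-mat/0311478.
\bibitem{AF2} J.-N. Aqua and M. E. Fisher, J. Phys. A \textbf{37}, L241
(2004); arXiv:cond-mat/0405104.
\bibitem{AF3} J.-N. Aqua and M. E. Fisher, Phys. Rev. E \textbf{100}, 052145
(2019).
\bibitem{SL} F. H. Stillinger and R. Lovett, J. Chem. Phys. \textbf{49}, 1991
(1968); Ph. A. Martin, Rev. Mod. Phys. \textbf{60}, 1075 (1988).
\bibitem{DKF} S. K. Das, Y. C. Kim, and M. E. Fisher, Phys. Rev. Lett.
\textbf{107}, 215701 (2011).
\bibitem{AD} A. Alastuey and S. K. Das, arXiv:2111.13375.
\bibitem{decor} M. E. Fisher, Phys. Rev. \textbf{113}, 969 (1959).
\bibitem{MR} This representation is that of A. C. Maggs and V. Rossetto,
Phys. Rev. Lett. \textbf{88}, 196402 (2002).
\bibitem{thoma} E. Thoma, \textit{A maximum principle for the Coulomb gas},
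arXiv preprint (2025).
\bibitem{switch} M. Aizenman, Commun. Math. Phys. \textbf{86}, 1 (1982);
J. van den Berg, in \textit{Perplexing Problems in Probability}
(Birkh\"auser, 1999); D. van Engelenburg and M. Lis, Commun. Math. Phys.
\textbf{399}, 85 (2023).
\bibitem{follmer} H. F\"ollmer, J. Funct. Anal. \textbf{46}, 387 (1982);
H.-O. Georgii, \textit{Gibbs Measures and Phase Transitions} (de Gruyter,
1988), Chap.~8.
\bibitem{LM} J. L. Lebowitz and Ph. A. Martin, J. Stat. Phys. \textbf{34},
287 (1984).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math.
Phys. \textbf{22}, 89 (1971): a positive weight is attractive if its
logarithm has nonnegative mixed second differences.
\bibitem{newman} C. M. Newman, Commun. Math. Phys. \textbf{74}, 119 (1980).
\bibitem{isingfacts} B. Simon, Commun. Math. Phys. \textbf{77}, 111 (1980);
M. Aizenman, D. J. Barsky, and R. Fern\'andez, J. Stat. Phys. \textbf{47},
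343 (1987); M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math.
Phys. \textbf{334}, 719 (2015); for $d=2$ see \cite{WMTB}.
\bibitem{WMTB} T. T. Wu, B. M. McCoy, C. A. Tracy, and E. Barouch, Phys. Rev.
B \textbf{13}, 316 (1976).
\bibitem{DCP} H. Duminil-Copin and R. Panis, arXiv:2404.05700.
\bibitem{boot} F. Kos, D. Poland, D. Simmons-Duffin, and A. Vichi, J. High
Energy Phys. 08 (2016) 036.
\bibitem{LMX} X. Li, W. Mei, and A. Xia, arXiv:2612.27027.
\end{thebibliography}

\end{document}
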